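\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}
\newtheorem{conj}{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{claim}{Claim}

\newcommand{\real}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sm}{\setminus}
\newcommand{\e}{\varepsilon}
\newcommand{\til}[1]{\widetilde{#1}}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title{Extension of isotopies of compacta in codimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isotopy of a plane continuum always extends to an isotopy of the plane, but an isotopy of a plane compactum need not. We solve the extension problem in higher dimensions for arbitrary compacta of codimension at least three. An isotopy of a compactum in a smooth $n$-manifold which starts at an embedding of embedding dimension at most $n-3$ (a tame embedding) extends to an ambient isotopy if and only if each of its stages is tame. The extension can be chosen to be at most about $n+2$ times as large as the given isotopy. We deduce that two tame embeddings which are isotopic, even through wild embeddings, are ambient isotopic. Both statements fail in codimension two.
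\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth $n$-manifold without boundary, for instance $\real^n$, and let $X$ be a compactum. A map $h: X \times [0,1] \to M$ is an \emph{isotopy} of $X$ if each of its \emph{stages} $h^t = h(\cdot,t)$ is an embedding. An \emph{ambient isotopy} is a continuous family of homeomorphisms $H^t$ of $M$ with $H^0 = \id$. It \emph{extends} $h$ if $H^t \circ h^0 = h^t$ for all $t$. The isotopy extension problem asks when such an $H$ exists.

For manifolds and polyhedra there are the classical theorems of Hudson and Zeeman \cite{HZ} and of Edwards and Kirby \cite{EK}; see also \cite{Wr} for hypersurfaces. They rely on local models which a general compactum does not have.

For general compacta the problem has been studied chiefly in the plane. Fabel \cite{Fa} found an isotopy of a convergent sequence which does not extend. In it each point circles the next one, and a short arc is dragged along by one point after another until it is long. Oversteegen and Tymchatyn \cite{OT}, answering a question communicated by Edwards, proved that every isotopy of a plane continuum extends. Hoehn, Oversteegen and Tymchatyn \cite{HOT} characterized the extendable isotopies of uniformly perfect plane compacta by means of crosscuts. They deduced that an extension exists whenever the diameters of the components are bounded away from zero, and they asked for intrinsic conditions which characterize extendability.

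The hypothesis on components says exactly that the compactum is \emph{$1$-LCC}: small loops in its complement contract in small subsets of its complement. In this form it makes sense in every dimension, although the conformal methods of \cite{OT,HOT} do not. In codimension at least three it leads to the following standard notion, due to \v{S}tan'ko \cite{Sh}. A \emph{pseudo-isotopy} is a homotopy $\sigma^u: M \to M$, $u \in [0,1]$, such that $\sigma^0 = \id$ and $\sigma^u$ is a homeomorphism for $u<1$.

\begin{defn}
\label{d:tame}
A compact set $C \subset M$ is \emph{tame} if its embedding dimension is at most $n-3$. This means that there are arbitrarily small, compactly supported pseudo-isotopies $\sigma$ such that $\sigma^1(C)$ lies in a polyhedron of dimension at most $n-3$. An embedding is tame if its image is.
\end{defn}

For $n \geq 5$, a compactum is tame if and only if it is $1$-LCC and has dimension at most $n-3$; see \cite{Sh,Ed1} and \cite[\S 3.4]{DV}. For Cantor sets the definition agrees with the usual one.

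We prove the following for all $n \geq 3$. \emph{An isotopy which starts at a tame embedding extends to an ambient isotopy if and only if all of its stages are tame} (Theorem~\ref{main1}). The condition concerns one stage at a time, and no uniformity in $t$ is needed. We then allow wild stages. \emph{Every isotopy which starts at a tame embedding is covered by a uniform limit of ambient isotopies, and isotopic tame embeddings are ambient isotopic} (Theorem~\ref{main2}). The ambient isotopies obey a linear size estimate whose constant depends only on $n$.

The codimension cannot be lowered to two. For $n=2$ there is Fabel's example. For $n \geq 3$, shrinking the knotted part of a locally flat $(n-2)$-knot to a point gives an isotopy with locally flat stages whose ends are not ambient isotopic. We do not address the planar conjecture stated in \cite{HOT}.

The closest earlier results known to us are of two kinds. For polyhedra of codimension at least three, Edwards \cite{Ed2} proved that close PL embeddings are ambient isotopic by small isotopies, and Melikhov \cite{Me} proved a controlled form of Hudson's theorem \cite{Hu} that concordance implies isotopy. For compacta, Bryant \cite{Br} and \v{S}tan'ko \cite{Sh} proved that close tame embeddings are ambient isotopic in the trivial range $2\dim X + 2 \leq n$. Outside that range this is false. If $X$ consists of a point and a null sequence of pairs of $k$-spheres converging to it, $k \geq 2$, then arbitrarily close tame embeddings of $X$ in $\real^{2k+1}$ can differ by a linking number. So the isotopy itself must be used, and not only the closeness of its stages.

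Our proof rests on the observation that Fabel's repeated dragging cannot go on indefinitely in codimension three. For a generic motion, each time a point is caught by the moving set three conditions are imposed and only two parameters are gained. This bounds the number of catches in terms of $n$ alone (Lemma~\ref{broken}). From this we show that one-parameter families of isotopies can be approximated by ambient isotopies of controlled size (Theorem~\ref{approx}). The extra parameter lets us construct approximate extensions which converge together with their inverses. The dimension count is a version, for flows, of the use of shadows in engulfing and sunny collapsing \cite{St,Ze,Hu}. The passage to the limit is in the spirit of Homma and Gluck \cite{Ho,Gl}.

\subsection{Notation}

Throughout, $n \geq 3$ and $M$ is connected. We fix a complete Riemannian metric on $M$, with distance $d$, and a smooth triangulation. A \emph{polyhedron} is a compact subpolyhedron of $M$. For maps $f,g$ into $M$, $d(f,g)$ denotes the supremum distance. Composition is written as juxtaposition.

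Both $I$ and $\Lambda$ denote $[0,1]$. Time $t \in I$ is written as a superscript, and a parameter $\lambda \in \Lambda$ as a subscript. \emph{Families} of maps are jointly continuous. If $f^t_\lambda: X \to M$ is a family of isotopies, the path $t \mapsto f^t_\lambda(x)$ is the \emph{track} of $x$ at $\lambda$, and $D(f)$ is the largest diameter of a track.

For a family $H$ of self-maps of $M$, $\|H\|$ is the supremum of the distances of its members from the identity. Such families are understood to be the identity outside a single compact set, so they are uniformly equicontinuous. The only exceptions are the families in the conclusions of Theorems~\ref{main1} and~\ref{main2} and Corollary~\ref{stab}, which arise as uniform limits.

\section{Preliminaries}

This section contains the facts about tameness and general position which we need, and some terminology for flows.

\subsection{Tame compacta}

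We use only one result from the theory of embedding dimension.

\begin{thm}[{\cite[Theorem 3]{Sh}}; see \cite{Ed1} for manifolds]
\label{invariance}
If $C \subset M$ is tame and $g$ is a homeomorphism of $M$, then $g(C)$ is tame.
\end{thm}

Call a map \emph{piecewise smooth} if its domain is a countable union of sets on each of which it agrees with a smooth map defined on a neighborhood of that set.

\begin{lem}
\label{squeeze}
Let $C \subset M$ be tame and let $\e>0$. There are a polyhedron $P$ of dimension at most $n-3$, an open set $O$, an ambient isotopy $\psi$ and a piecewise smooth pseudo-isotopy $\kappa$ such that
\[ \|\psi\| < \e, \qquad \|\kappa\| < \e, \qquad \psi^1(C) \subset O, \qquad \kappa^1(O) \subset P. \]
\end{lem}

\begin{proof}
Take $\sigma$ as in Definition~\ref{d:tame}, with $\|\sigma\|<\e$ and $\sigma^1(C) \subset P$. Subdivide $M$ so that $P$ is a full subcomplex and the simplices meeting $P$ have diameter less than $\e$. Let $\theta: M \to [0,1]$ be linear on simplices, equal to $0$ at the vertices of $P$ and equal to $1$ at the other vertices.

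Each point with $0<\theta<1$ lies on a unique segment, within a simplex, from $P$ to $\theta^{-1}(1)$. Let $\kappa^u$ fix $P \cup \theta^{-1}(1)$ and preserve these segments, changing $\theta$ by the map of $[0,1]$ which fixes $0$ and $1$, sends $\frac12$ to $\frac{1-u}{2}$, and is linear in between. On each of the parts $\theta \leq \frac12$ and $\theta \geq \frac12$ of a simplex, $\kappa$ multiplies the barycentric coordinates by smooth functions. Hence it is piecewise smooth. Put $O = \{\theta < \frac12\}$ and $\psi^t = \sigma^{u_0t}$, with $u_0<1$ close to $1$.
\end{proof}

\subsection{General position}

Smooth maps involving $I$ or $\Lambda$ are always regarded as restrictions of smooth maps involving $\real$.

A subset of a manifold has \emph{rank at most $k$} if it is covered by the images of countably many smooth maps from open subsets of $\real^k$. For $k<0$ this means that the set is empty.

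Let $B$ be $\Lambda$ or $I \times \Lambda$, and let $N$ be a manifold. A subset of $N \times B$ is \emph{thin over $B$} if it is covered by the images of countably many smooth maps of the form $(y,b) \mapsto (g(y,b),b)$, defined on open subsets of $\real^{n-3} \times B$. A set of rank at most $n-3$ is thin over $\Lambda$, since we may take $g$ independent of $b$. A set which is thin over $\Lambda$ has rank at most $n-2$.

\begin{lem}
\label{sard}
Let $A \subset M \times B$ be thin over $B$. Let $Y$ be a $k$-manifold and $V$ an open subset of a Euclidean space. Let $g: Y \times V \to M$ and $b: Y \to B$ be smooth, and suppose that $v \mapsto g(y,v)$ is a submersion for every $y$. Then for almost every $v$, the points of $A$ of the form $(g(y,v),b(y))$ form a set of rank at most $k-3$.
\end{lem}

\begin{proof}
Let $(y',b) \mapsto (g'(y',b),b)$ be one of the maps covering $A$. The map $(y,y',v) \mapsto (g(y,v), g'(y',b(y)))$ is transverse to the diagonal of $M \times M$. By the parametric transversality theorem, for almost every $v$ the solutions of $g(y,v) = g'(y',b(y))$ form a manifold of dimension $k+(n-3)-n$.
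\end{proof}

\subsection{Fields and orbits}

Put $E = M \times I \times \Lambda$. A \emph{curve} is a path in $E$ of the form $t \mapsto (\gamma(t),t,\lambda)$, defined on a closed subinterval of $I$. A \emph{field} $\xi$ is a smooth vector field on $M$ which depends smoothly on $(t,\lambda)$ and vanishes outside a compact subset of $M$. Its \emph{orbits} are the curves, defined on all of $I$, with $\gamma'(t) = \xi(\gamma(t),t,\lambda)$.

For $S \subset E$, let $\xi[S]$ be the union of the orbits which meet $S$. If $S$ is compact, so is $\xi[S]$. If $S$ has rank at most $k$, then $\xi[S]$ has rank at most $k+1$. If $S$ is thin over $\Lambda$, then $\xi[S]$ is thin over $I \times \Lambda$.

We call $(\xi,A)$ a \emph{pair} if $A \subset E$ is a compact union of $\xi$-orbits which is thin over $I \times \Lambda$. The set $A$ may be empty.

A \emph{level diffeomorphism} is a compactly supported diffeomorphism $\Theta$ of $E$ which preserves $t$ and $\lambda$. It carries the orbits of a field $\xi$ to the orbits of a field $\Theta_*\xi$.

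\begin{lem}
\label{perturb}
Let $C \subset E$ be closed, let $P \subset E$ be relatively compact and of rank at most $k$, and let $A \subset E$ be thin over $I \times \Lambda$. There are level diffeomorphisms $\Theta$, arbitrarily close to the identity and fixing $C$ pointwise, such that $A \cap \Theta(P \sm C)$ has rank at most $k-3$.
\end{lem}

\begin{proof}
Choose compactly supported vector fields $V_1,\dots,V_q$ on $M$ which span the tangent spaces near the projection of $\overline{P}$. Let $\varphi_v$ be the time-one map of $\sum v_aV_a$, and let $\rho: E \to [0,1]$ be smooth with zero set $C$. For small $v \in \real^q$,
\[ \Theta_v(z,t,\lambda) = \bigl(\varphi_{\rho(z,t,\lambda)v}(z),\,t,\,\lambda\bigr) \]
is a level diffeomorphism. At points near $\overline{P}$ and outside $C$, its first coordinate is a submersion as a function of $v$. Apply Lemma~\ref{sard} to the maps covering $P$.
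\end{proof}

\subsection{Controlled curves}
\label{sec:controlled}

Fix a family of isotopies $f^t_\lambda: X \to M$. A curve $(\gamma(t),t,\lambda)$ is \emph{$r$-controlled} if there is $x \in X$ with $d(\gamma(t),f^t_\lambda(x))<r$ for all $t$ in its domain. This is an open condition. An \emph{$r$-pair} is a pair $(\xi,A)$ such that every orbit in $A$ is $r$-controlled. Put
\[ T_r = \{(z,t,\lambda) \in E : d(z,f^t_\lambda(X))<r\}. \]

\begin{lem}
\label{chain}
For every $\e>0$ and every integer $N \geq 1$ there is $r>0$ with the following property. Suppose that a curve consists of at most $N$ consecutive $r$-controlled arcs, and that at some time it is within $r$ of the track of $x$. Then it is within $\e$ of that track at all times.
\end{lem}

\begin{proof}
Let $\mu(r)$ be the supremum of $d(f^t_\lambda(x),f^t_\lambda(x'))$ over all $t,\lambda,x,x'$ such that $d(f^s_\lambda(x),f^s_\lambda(x')) \leq r$ for some $s$. By compactness and injectivity, $\mu(r) \to 0$ as $r \to 0$. The curve stays within $r+N\mu(2r)$ of the track of $x$.
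\end{proof}

\section{Main Theorem}

This section is devoted to the following result.

\begin{thm}
\label{main1}
Let $h$ be an isotopy of a compactum $X$ in $M$ such that $h^0$ is tame. The following are equivalent:
\begin{enumerate}
\item $h$ extends to an ambient isotopy of $M$;
\item $h^t$ is tame for every $t \in [0,1]$.
\end{enumerate}
When they hold, for every $\e>0$ there is an extension $H$ with
\[ \|H\| \leq (n+2)D(h)+\e . \]
\end{thm}

Theorem~\ref{invariance} shows that (i) implies (ii). For the converse we first prove an approximate statement with one parameter. In it, only the starting embeddings are assumed to be tame.

\begin{thm}
\label{approx}
Let $f^t_\lambda: X \to M$ be a family of isotopies and let $\e>0$. There is $\delta>0$ with the following property. For every family of tame embeddings $e_\lambda: X \to M$ with $d(e_\lambda,f^0_\lambda)<\delta$, there is a family of ambient isotopies $H^t_\lambda$ such that
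\[ \|H\| \leq (n+2)D(f)+\e \quad\text{and}\quad d(H^t_\lambda e_\lambda, f^t_\lambda)<\e \ \text{ for all } t,\lambda. \]
\end{thm}

We prove Theorem~\ref{approx} in Sections~\ref{sec:broken}--\ref{sec:families} and deduce Theorem~\ref{main1} in Section~\ref{sec:proof}.

\subsection{Broken orbits}
\label{sec:broken}

Let $(\xi,A)$ be a pair and let $\zeta$ be another field. A \emph{broken orbit} is a curve, defined on $I$, which consists of at most $2n+4$ consecutive arcs, where each arc lies either in a $\zeta$-orbit or in a $\xi$-orbit contained in $A$, and at most $n+2$ arcs are of the second kind.

\begin{lem}
\label{broken}
For every $\eta>0$ there is a field $\omega$, equal to $\xi$ on $A$, such that every $\omega$-orbit is uniformly within $\eta$ of a broken orbit.
\end{lem}

\begin{proof}
The flow of $\xi$ defines a level diffeomorphism. After changing coordinates by it we may assume that $\xi=0$. Then $A = \{(z,t,\lambda) : (z,\lambda) \in A_0\}$, where $A_0 \subset M \times \Lambda$ is compact and thin over $\Lambda$. Fix compactly supported vector fields $V_1,\dots,V_q$ on $M$ which span the tangent spaces near the projection of $A_0$.

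Let $m$ be a large integer, $\Delta = 1/m$ and $t_i = i\Delta$. For $0 \leq i<m$ put
\[ w_i(z,\lambda) = \zeta(z,t_i,\lambda) + \sum_a v_{ia}V_a(z), \]
where $v_i \in \real^q$, $|v_i|<\Delta$, is still to be chosen. Let $\varphi_i^s$ be the flow of $w_i$ on $M \times \Lambda$.

A \emph{chain} is a sequence $z_0,\dots,z_l$ in $M \times \Lambda$, $l \leq m$, together with numbers $s_i \in [0,\Delta]$, such that $z_{i+1} = \varphi_i^{s_i}(z_i)$, and such that $s_i = \Delta$ whenever the segment $\{\varphi_i^s(z_i) : 0 \leq s \leq s_i\}$ misses $A_0$. The step from $z_i$ to $z_{i+1}$ is a \emph{hit} if $\varphi_i^s(z_i) \in A_0$ for some $s \in (0,s_i]$. Every other step is of one of three kinds:
\begin{itemize}
\item a \emph{rest}: $z_i \in A_0$ and $s_i=0$;
\item a \emph{release}: $z_i \in A_0$, $s_i>0$ and $z_{i+1} \notin A_0$;
\item a \emph{free step}: $z_i \notin A_0$, $s_i = \Delta$ and $z_{i+1} \notin A_0$.
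\end{itemize}

\begin{claim}
If $m$ is large, the $v_i$ can be chosen so that no chain has more than $n+1$ hits.
\end{claim}

Let $R_i^g$ be the set of last points of chains $z_0,\dots,z_i$ with at least $g$ hits. It depends only on $v_0,\dots,v_{i-1}$. We choose the $v_i$ in turn so that, for all $g \geq 0$,
\begin{equation}
\label{ranks}
\operatorname{rank} R_i^g \leq n+1-g, \qquad \operatorname{rank} (R_i^g \cap A_0) \leq n-g .
\end{equation}
This holds trivially if $g=0$ or $i=0$. Assume it for $i$, and let $g \geq 1$.

For $0<s<2\Delta$, the derivative of $\varphi_i^s(z)$ with respect to $v_{ia}$ is $s(V_a+O(\Delta))$, uniformly in $m$. Only points $z$ near $A_0$ can reach $A_0$ in such a time, and for these $v_i \mapsto \varphi_i^s(z)$ is a submersion to $M$. Let $F^g$ be the set of points of $A_0$ of the form $\varphi_i^s(z)$ with $z \in R_i^{g-1}$ and $0<s \leq \Delta$. By Lemma~\ref{sard}, for almost every $v_i$ and all $g \geq 1$,
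\[ \operatorname{rank} F^g \leq (n+2-g)+1-3 = n-g . \]

Now consider a chain $z_0,\dots,z_{i+1}$ with at least $g$ hits. If its last step is a hit, then $z_{i+1}$ lies on the $\varphi_i$-orbit of a point of $F^g$, and $z_{i+1} \in F^g$ if $z_{i+1} \in A_0$. Otherwise $z_i \in R_i^g$. After a rest, $z_{i+1} \in R_i^g \cap A_0$. After a release, $z_{i+1}$ is outside $A_0$ and on the $\varphi_i$-orbit of a point of $R_i^g \cap A_0$. After a free step, $z_{i+1} \in \varphi_i^\Delta(R_i^g) \sm A_0$. This proves \eqref{ranks} for $i+1$. Taking $g=n+2$ proves the Claim.

\smallskip
Let $b: I \to [0,2]$ be smooth, vanish near every $t_i$, and have integral $\Delta$ over every $[t_i,t_{i+1}]$. For $\rho>0$ let $\chi_\rho: M \times \Lambda \to [0,1]$ be smooth, equal to $0$ on $A_0$, and equal to $1$ outside the $\rho$-neighborhood of $A_0$. Consider the field which equals $b(t)\chi_\rho w_i$ for $t \in [t_i,t_{i+1}]$. It vanishes on $A$.

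During $[t_i,t_{i+1}]$ an orbit of this field follows $\varphi_i$ for a time at most $\Delta$. The time is exactly $\Delta$ if the segment traversed misses the $\rho$-neighborhood of $A_0$. Record each orbit by its positions at $t_0,\dots,t_m$. As $\rho \to 0$, every limit of such records is a chain. Outside a fixed compact set the orbits are constant and their records are already chains. So by compactness we can fix $\rho$ such that every record is within $\Delta$ of a chain. Call the resulting field $\omega_m$.

Suppose that for infinitely many $m$ some $\omega_m$-orbit is not within $\eta$ of a broken orbit. These orbits lie in a compact set and are uniformly Lipschitz, so a subsequence converges to a curve $\gamma$. The hits cut each of the corresponding chains into at most $n+2$ blocks. A block consists of some rests, then at most one release, then some free steps. Thus hits and releases are bounded in number, and each has length $O(\Delta)$. Along a further subsequence, the runs of rests converge to arcs of orbits in $A$. The runs of free steps converge to arcs of $\zeta$-orbits, because $w_i$ differs from $\zeta$ by $O(\Delta)$ on $[t_i,t_{i+1}]$. Hence $\gamma$ is a broken orbit, a contradiction.
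\end{proof}

\subsection{Fields with controlled orbits}

Fix $f$ as in Section~\ref{sec:controlled}. We wish to find a field whose orbits through a given thin set follow the tracks of $f$. This is easy for a small piece of the set, but the orbits chosen for different pieces may collide. The collisions involve a set of smaller rank, which we handle by induction.

\begin{lem}
\label{control}
For every integer $k \leq n-2$ and every $\e>0$ there is $\delta \in (0,\e]$ with the following property. Let $(\xi,A)$ be a $\delta$-pair, and let $S \subset T_\delta$ be a compact set such that $S \sm A$ is thin over $\Lambda$ and has rank at most $k$. Then there is a field $\xi'$, equal to $\xi$ on $A$, such that $(\xi',A \cup \xi'[S])$ is an $\e$-pair.
\end{lem}

\begin{proof}
For any field $\xi'$ equal to $\xi$ on $A$, the set $A \cup \xi'[S] = A \cup \xi'[S \sm A]$ is compact and thin over $I \times \Lambda$. So we only have to make the orbits through $S$ $\e$-controlled. If $k<0$ then $S \subset A$ and there is nothing to do. Assume that $k \geq 0$ and that the lemma holds for $k-1$.

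For $x \in X$ let $U_x = \{(z,t,\lambda) : d(z,f^t_\lambda(x))<\delta\}$. These open sets cover $S$. Since $\dim E = n+2$, the set $S$ is a union of $n+3$ sets, each of which is a finite disjoint union of compacta lying in single sets $U_x$. We can treat these $n+3$ sets one after another, enlarging $A$ each time and choosing the constants in reverse order. It therefore suffices to consider the case
\[ S = S_1 \cup \dots \cup S_p, \qquad S_i \subset U_{x_i}, \]
where the $S_i$ are compact and pairwise disjoint.

Put $N = 2n+4$. By Lemma~\ref{chain}, choose $r_N \leq \e$ so that every curve made of at most $2N$ arcs which are $r_N$-controlled is $\e$-controlled. For $j = N,\dots,1$, let $r_{j-1} \leq r_j$ be the number $\delta$ which the present lemma provides for $k-1$ and $r_j$. Choose $r \leq r_0/3$ so that $2r$ is less than the injectivity radius of $M$ at all points within $r$ of the image of $f$. Finally, by Lemma~\ref{chain}, choose $\delta \leq r/2$ so that any $\delta$-controlled orbit which meets $U_x$ stays within $r/2$ of the track of $x$. None of these numbers depends on $p$.

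\smallskip
\emph{Step 1: a field for each piece.}
Let $c_i: I \times \Lambda \to M$ be smooth and within $r/2$ of $(t,\lambda) \mapsto f^t_\lambda(x_i)$. The compact set
\[ C_i = S_i \cup \xi[S_i \cap A] \]
lies in the tube $\{d(z,c_i(t,\lambda))<r\}$. Choose a field $\xi_i$ which equals $\xi$ on this tube and for which $\partial_t+\xi_i$ is tangent to the hypersurface $\{d(z,c_i(t,\lambda)) = 2r\}$. This is possible because the defining function has non-zero derivative in $z$ there. The $\xi_i$-orbits through $S_i$ cannot cross the hypersurface, so they are $r_0$-controlled. Those through $S_i \cap A$ are $\xi$-orbits.

Write $Y_i = \xi_i[S_i]$. For $i = 1,\dots,p$ in turn, apply Lemma~\ref{perturb} to the closed set $C_i$, the set $\xi_i[S_i \sm A]$ of rank at most $k+1$, and the thin set
\[ B_i = A \cup \xi[S] \cup Y_1 \cup \dots \cup Y_{i-1}. \]
Replace $\xi_i$ by $\Theta_*\xi_i$, and $Y_i$ accordingly. If $\Theta$ is close to the identity, the two properties of the orbits just stated are preserved, and now
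\begin{equation}
\label{generic}
\operatorname{rank}\bigl( (Y_i \sm C_i) \cap B_i \bigr) \leq k-2 .
\end{equation}

Consider the compact set of collisions
\[ Z_i = Y_i \cap \Bigl(A \cup \bigcup_{l \neq i} Y_l\Bigr). \]
We check that every $z \in Z_i \sm \xi[S_i \cap A]$ lies in one of the sets in \eqref{generic}. If $z \in A$, then $z \in (Y_i \sm C_i) \cap B_i$. If $z \notin A$, then $z \in Y_a \cap Y_b$ for some $a<b$. Either $z \notin C_b$, and then $z \in (Y_b \sm C_b) \cap B_b$; or $z \in S_b$, and then $z \in (Y_a \sm C_a) \cap B_a$ because $S_a \cap S_b = \emptyset$. Therefore, if we put
\[ W_i^1 = \xi_i[Z_i], \]
then $W_i^1 \sm A$ has rank at most $k-1$.

\smallskip
\emph{Step 2: a field for the collisions.}
Put $(\zeta_0,A_0) = (\xi,A)$. For $j = 1,\dots,N$ we construct an $r_j$-pair $(\zeta_j,A_j)$ and sets $W_i^{j+1}$. Writing $W^j = \bigcup_i W_i^j$, we require:
\begin{enumerate}
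\item $W_i^j$ is a compact union of $\xi_i$-orbits in $Y_i$, and it contains $Z_i$ and $A_{j-1} \cap Y_i$;
\item $W_i^j \sm A$ has rank at most $k-1$;
\item $\zeta_j = \zeta_{j-1}$ on $A_{j-1}$, and $A_j = A_{j-1} \cup \zeta_j[W^j]$.
\end{enumerate}
Conditions (i) and (ii) hold for $j=1$. Suppose that they hold for $j$. We have $W^j \subset T_{r_0}$, and $W^j \sm A$ is thin over $\Lambda$ because $k-1 \leq n-3$. So the lemma for $k-1$ yields an $r_j$-pair $(\zeta_j,A_j)$ satisfying (iii).

Apply Lemma~\ref{perturb} to the closed set $C = A_{j-1} \cup W^j$, the set $\zeta_j[W^j \sm A]$ of rank at most $k$, and the thin set $\bigcup_i Y_i$. Replace $(\zeta_j,A_j)$ by its image under a small $\Theta$. It is still an $r_j$-pair satisfying (iii), and now $(A_j \sm C) \cap Y_i$ has rank at most $k-3$. Define
\[ W_i^{j+1} = \xi_i[A_j \cap Y_i]. \]
This set contains $W_i^j$, so (i) holds for $j+1$. For $l \neq i$ we have $W_l^j \cap Y_i \subset Z_i$, so $C \cap Y_i \subset W_i^j$ by (i). Hence $W_i^{j+1} \sm W_i^j$ has rank at most $k-2$, and (ii) holds for $j+1$.

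Put $\zeta = \zeta_N$. Every $A_j$ is a union of $\zeta$-orbits, and these are $r_N$-controlled.

\smallskip
\emph{Step 3: combining the fields.}
For an integer $\nu \geq 1$, let $L_i^\nu$ be the union of the $\xi_i$-orbits through those points of $S_i$ whose distance from $W^1$ is at least $1/\nu$. These orbits miss $Z_i$. So $A,L_1^\nu,\dots,L_p^\nu$ are disjoint compact sets, and there is a field equal to $\xi$ on $A$ and to $\xi_i$ on each $L_i^\nu$. Together with the union of these sets it forms a pair. Apply Lemma~\ref{broken} to this pair and to $\zeta$, with $\eta = 1/\nu$, to obtain a field $\omega_\nu$. We show that $\xi' = \omega_\nu$ works for some $\nu$.

If not, then for every $\nu$ there is a point of $S$ whose $\omega_\nu$-orbit is not $\e$-controlled. The orbits in $L_i^\nu$ are $r_0$-controlled, so this point is within $1/\nu$ of $W^1$. Its orbit is within $1/\nu$ of a broken orbit, whose arcs are tangent to fields from the fixed finite list $\zeta,\xi_1,\dots,\xi_p$. (Recall that $\xi = \zeta$ on $A$.) Hence a subsequence of these orbits converges to a curve $\gamma$ through a point of $W^1$. It consists of at most $N$ arcs, each lying in a $\zeta$-orbit or in a $\xi_i$-orbit contained in $Y_i$.

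Follow $\gamma$ from this point of $W^1 \subset A_1$, in either direction. A $\zeta$-arc which starts in $A_j$ stays in $A_j$. A $\xi_i$-arc in $Y_i$ which starts in $A_j$ stays in $W_i^{j+1}$, and this set lies in $A_{j+1}$ if $j<N$. By induction the $j$-th arc starts in $A_j$. So every $\zeta$-arc of $\gamma$ lies in $A_N$ and is $r_N$-controlled. The remaining arcs are $r_0$-controlled by Step 1. Thus $\gamma$ is $\e$-controlled, and so are all curves sufficiently close to it. This is a contradiction.
\end{proof}

\begin{cor}
\label{smooth}
For every $\e>0$ there is $\delta>0$ with the following property. Let $S \subset M \times \Lambda$ be compact and thin over $\Lambda$, and suppose that $d(z,f^0_\lambda(X))<\delta$ for all $(z,\lambda) \in S$. Then there is a smooth family of ambient isotopies $\Phi^t_\lambda$, with $\|\Phi\| \leq (n+2)D(f)+\e$, such that
\[ d(\Phi^t_\lambda(z),f^t_\lambda(x))<\e \quad\text{whenever } (z,\lambda) \in S \text{ and } d(z,f^0_\lambda(x))<\delta . \]
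\end{cor}

\begin{proof}
Take $r \leq \e/(4n+8)$ as in Lemma~\ref{chain} for $\e$ and $N=1$. Take $\delta$ from Lemma~\ref{control} for $k=n-2$ and $r$. Regard $S$ as a subset of $E$ at time $0$. Starting from the empty pair, we obtain an $r$-pair $(\xi,\xi[S])$. Apply Lemma~\ref{broken} to it with $\zeta=0$ and $\eta = \e/4$, and let $\Phi$ be the flow of $\omega$.

The orbits through $S$ are unchanged, which gives the second inequality. A broken orbit has at most $n+2$ arcs which move in $M$, and each projects to a set of diameter at most $D(f)+2r$. This gives the bound on $\|\Phi\|$.
\end{proof}

\subsection{Families of tame embeddings}
\label{sec:families}

We next replace a family of tame compacta by a thin set. The isotopies $\psi$ of Lemma~\ref{squeeze} are only topological, so we need Corollary~\ref{smooth} to pass from one of them to another.

\begin{lem}
\label{famsqueeze}
Let $e_\lambda: X \to M$ be a family of tame embeddings and let $\delta>0$. There is a family of pseudo-isotopies $\tau^u_\lambda$ with $\|\tau\|<\delta$ such that the compact set $\{(\tau^1_\lambda e_\lambda(x),\lambda) : x \in X,\ \lambda \in \Lambda\}$ is thin over $\Lambda$.
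\end{lem}

\begin{proof}
Put $X_\lambda = e_\lambda(X)$ and $\rho = \delta/(2n+10)$. By compactness we can partition $\Lambda$ into finitely many closed intervals $J$, each with data $P,O,\psi,\kappa$ as in Lemma~\ref{squeeze}, such that $\|\psi\|,\|\kappa\|<\rho$ and $\psi^1(X_\lambda) \subset O$ for all $\lambda \in J$. For $\lambda \in J$ away from the interior partition points we take $\tau^u_\lambda = \kappa^u\psi^u$. Then $\tau^1_\lambda(X_\lambda) \subset P$.

Let $\mu$ be an interior partition point. Applying Lemma~\ref{squeeze} to $X_\mu$ with a very small $\e$, we find a pseudo-isotopy $\beta$ with $\|\beta\|<\rho$, and a short closed interval $J_\mu$ around $\mu$, with two properties. First, the compactum $Q = \beta^1\bigl(\bigcup_{\lambda \in J_\mu} X_\lambda\bigr)$ lies in a polyhedron of dimension at most $n-3$. Second, for the data of both intervals adjacent to $\mu$,
\[ \psi^1\beta^u(X_\lambda) \subset O \quad\text{for all } u \in I,\ \lambda \in J_\mu . \]
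We take the intervals $J_\mu$ to be disjoint.

Fix one of the two intervals $J$ adjacent to $\mu$. Apply Corollary~\ref{smooth} to the compactum $Q$, the family $\psi^t|_Q$ (constant in the parameter) and $S = Q \times \Lambda$. We obtain a smooth ambient isotopy $G$ with $\|G\| \leq (2n+5)\rho$ and with $G^t|_Q$ as close to $\psi^t|_Q$ as we please. Since $\psi^1(Q) \subset O$, we may therefore assume that
\[ \psi^1(\psi^t)^{-1}G^t(Q) \subset O \quad\text{for all } t \in I. \]
For $\lambda \in J \cap J_\mu$ define
\[ \tau^u_\lambda = \kappa^{au}\,\psi^{au}\,(\psi^{cu})^{-1}\,G^{cu}\,\beta^{bu}. \]
Here, as $\lambda$ runs through $J \cap J_\mu$ towards $\mu$, the point $(a,b,c)$ runs piecewise linearly along
\[ (1,0,0) \to (1,1,0) \to (1,1,1) \to (0,1,0). \]
At the start this formula gives $\kappa^u\psi^u$, and at $\mu$ it gives $\beta^u$. So the definitions fit together to a family of pseudo-isotopies, and $\|\tau\| \leq (2n+9)\rho<\delta$.

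On the first two legs of the path, $\tau^1_\lambda(X_\lambda) \subset \kappa^1(O) \subset P$. On the third, $a=c$ and $b=1$, so $\tau^1_\lambda(X_\lambda) \subset \kappa^aG^a(Q)$. The map $(z,\lambda) \mapsto \kappa^{a(\lambda)}G^{a(\lambda)}(z)$ is piecewise smooth, and $Q$ has rank at most $n-3$. Hence the set in the statement is thin over $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}]
Let $2\delta \leq \e/4$ be a number provided by Corollary~\ref{smooth} for $\e/4$. Given $e_\lambda$, take $\tau$ from Lemma~\ref{famsqueeze}, and apply the corollary to the resulting thin set. We get $\Phi$ with $\|\Phi\| \leq (n+2)D(f)+\e/4$ and
\[ d(\Phi^t_\lambda\tau^u_\lambda e_\lambda, f^t_\lambda)<\e/4 \quad\text{for all } t,\lambda \]
when $u=1$. By compactness this also holds for some $u=u_1<1$. For small $t_1>0$ put
\[ H^t_\lambda = \Phi^t_\lambda\,\tau_\lambda^{u_1\min(1,\,t/t_1)} . \]
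This is a family of ambient isotopies with $\|H\| \leq \|\Phi\|+\delta$. The required approximation holds for $t \geq t_1$. For $t \leq t_1$,
\[ d(H^t_\lambda e_\lambda,f^t_\lambda) \leq d(\Phi^t_\lambda,\id)+2\delta+d(f^0_\lambda,f^t_\lambda), \]
which is less than $\e$ if $t_1$ is small.
\end{proof}

\subsection{Proof of Theorem~\ref{main1}}
\label{sec:proof}

Suppose that $G^th^0$ is close to $h^t$. It does not follow that $(G^t)^{-1}h^t$ is close to $h^0$, so we cannot simply iterate Theorem~\ref{approx}. The next lemma overcomes this. Its point is that $\eta'$ may be chosen after $G$.

\begin{lem}
\label{twosided}
Let $h$ be an isotopy all of whose stages are tame, and let $\eta>0$. There is an ambient isotopy $G$, with $\|G\| \leq (n+2)D(h)+\eta$, which has the following property. For every $\eta'>0$ there is an ambient isotopy $R$ such that $\|R\| \leq \eta$ and $d(R^th^t,G^th^0)<\eta'$ for all $t$.
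\end{lem}

\begin{proof}
Put $r = \eta/(2n+5)$. Apply Theorem~\ref{approx} to
\[ f^t_\lambda = h^{\min(\lambda+t,\,1)}, \qquad e_\lambda = h^\lambda, \qquad \e=r, \]
to obtain $H^t_\lambda$, and let $G^t = H^t_0$. For $0 \leq s \leq \lambda \leq 1$ consider the embedding
\[ g(s,\lambda) = H_s^{\lambda-s}h^s . \]
It is within $r$ of $h^\lambda$. Moreover $g(\lambda,\lambda) = h^\lambda$ and $g(0,\lambda) = G^\lambda h^0$. Hence
\[ \til{f}^t_\lambda = g(\max(\lambda-t,0),\lambda) \]
is a family of isotopies with $D(\til{f}) \leq 2r$. It starts at the tame embeddings $h^\lambda$, and $\til{f}^\lambda_\lambda = G^\lambda h^0$.

Given $\eta'$, apply Theorem~\ref{approx} to $\til{f}$, with $e_\lambda = h^\lambda$ and $\e = \min(r,\eta')$, to obtain $\til{H}$. Put $R^\lambda = \til{H}^\lambda_\lambda$. Then $R^0 = \id$, $\|R\| \leq (2n+5)r = \eta$, and $d(R^\lambda h^\lambda,G^\lambda h^0)<\eta'$.
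\end{proof}

Assume now that condition (ii) of Theorem~\ref{main1} holds, and let $\e>0$. Products and inverses of isotopies are taken at each time separately. Starting from $K_0 = \id$ and $h_0 = h$, we construct ambient isotopies $G_j$ and $R_j$ for $j \geq 1$, and put
\[ F_j = R_j^{-1}G_j, \qquad K_j = K_{j-1}F_j, \qquad L_j = K_{j-1}G_j, \]
\[ h_j = K_j^{-1}h = G_j^{-1}R_jh_{j-1}. \]
Each $h_j$ starts at $h^0$, and its stages are tame by Theorem~\ref{invariance}. At the $j$-th step we make the following choices, in this order.
\begin{enumerate}
\item Choose $\eta_j>0$ so that every $K^t_{j-1}$ takes points at distance at most $\eta_j$ to points at distance at most $2^{-j}$. Require also that $\eta_1 \leq \e/4$, and that $\eta_j \leq \alpha_{j-1}/2$ if $j>1$.
\item Let $G_j$ be given by Lemma~\ref{twosided} for $h_{j-1}$ and $\eta_j$. This determines $L_j$.
\item Choose $\alpha_j \in (0,2^{-j-2}\e]$ so that every $L^t_j$ takes points at distance at most $\alpha_j$ to points at distance at most $2^{-j}$.
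\item Let $R_j$ be given by Lemma~\ref{twosided}, with $\eta'$ so small that $d(h^t_j,h^0) \leq \alpha_j/(4n+8)$ for all $t$. This is possible because $G_j^{-1}$ is uniformly equicontinuous.
\end{enumerate}

By (iv), $(n+2)D(h_j) \leq \alpha_j/2$. Hence $\|G_{j+1}\| \leq \alpha_j$ and $\|F_{j+1}\| \leq 2\alpha_j$. Also $\|F_1\| \leq (n+2)D(h)+\e/2$. Therefore
\[ \sum_{j \geq 1} \|F_j\| \leq (n+2)D(h)+\e . \]
Since $K_j^{-1} = F_j^{-1}K_{j-1}^{-1}$, the sequence $K_j^{-1}$ converges uniformly on $M \times I$.

Next, $K_j = K_{j-1}R_j^{-1}G_j$ and $\|R_j\| \leq \eta_j$, so (i) gives $d(K_j,L_j) \leq 2^{-j}$. Using (iii), we obtain
\[ d(L_{j+1},L_j) \leq d(K_jG_{j+1},L_jG_{j+1}) + d(L_jG_{j+1},L_j) \leq 2^{-j}+2^{-j}. \]
So $L_j$, and with it $K_j$, converges uniformly to a family $H^t$. The limits of $K^t_j$ and of $(K^t_j)^{-1}$ are continuous and inverse to each other. Thus $H$ is an ambient isotopy, and $\|H\| \leq (n+2)D(h)+\e$. Finally, $h^t = K^t_jh^t_j$ for every $j$, and $h^t_j \to h^0$. Hence $h^t = H^th^0$. This proves Theorem~\ref{main1}. \qed

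\medskip
Every compact subset of $\real^m \times \{0\}$ is tame in $\real^{m+3}$. So three extra dimensions remove all obstructions to extension.

\begin{cor}
\label{stab}
Every isotopy of a compactum in $\real^m$ extends to an ambient isotopy of $\real^{m+3}$.
\end{cor}

Theorem~\ref{main1} and the planar theorem of \cite{HOT} on sets with large components suggest a common generalization, with no restriction on codimension. We have not been able to prove it.

\begin{conj}
An isotopy of a compactum in a manifold extends to an ambient isotopy if the images of its stages are $1$-LCC, uniformly in $t$.
\end{conj}

\section{Isotopies with wild stages}

An isotopy which starts at a tame embedding can become wild. For example, every embedding of a polyhedron of codimension at least three can be reached from a PL embedding by a pseudo-isotopy \cite{Ed2}. That result answered a question of Keldy\v{s} in this codimension; see \cite{Me} for the history. The next theorem describes what can be said about such isotopies for arbitrary compacta.

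\begin{thm}
\label{main2}
Let $h$ be an isotopy of a compactum $X$ in $M$ such that $h^0$ is tame.
\begin{enumerate}
\item There is a family of maps $K^t_u: M \to M$, $t,u \in I$, such that $t \mapsto K^t_u$ is an ambient isotopy for each $u<1$, and $K^t_1h^0 = h^t$ for all $t$. In particular, a pseudo-isotopy takes $h^0$ to $h^1$.
\item If $h^1$ is tame, then for every $\e>0$ there is an ambient isotopy $H$ with $H^1h^0 = h^1$ and $\|H\| \leq (n+2)D(h)+\e$.
\end{enumerate}
\end{thm}

Fix such an isotopy $h$. Call an ambient isotopy $G$ a \emph{$\delta$-approximation} if $d(G^th^0,h^t)<\delta$ for all $t$. By Theorem~\ref{approx}, applied to the constant family, $\delta$-approximations exist for every $\delta>0$. We show that a good approximation can be made arbitrarily good by a small change.

\begin{lem}
\label{improve}
For every $\e>0$ there is $\delta>0$ with the following property. If $G$ is a $\delta$-approximation and $\eta>0$, then there is a family of homeomorphisms $R^t_u$, with $R^t_0 = R^0_u = \id$ and $\|R\| \leq \e$, such that $t \mapsto R^t_1G^t$ is an $\eta$-approximation.
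\end{lem}

\begin{proof}
Put $r = \e/(2n+5)$. We first use $[-1,1]$ as the parameter interval. Let $\delta$ be given by Theorem~\ref{approx} for $r$ and the family
\[ f^t_s = h^{\min(|s|+t,\,1)}, \qquad s \in [-1,1]. \]
Given $G$ and $\eta$, choose a $\min(\delta,\eta/2)$-approximation $\til{G}$. Put $e_s = G^{-s}h^0$ for $s \leq 0$, and $e_s = \til{G}^sh^0$ for $s \geq 0$. These embeddings are tame by Theorem~\ref{invariance}, and $d(e_s,f^0_s)<\delta$. Let $H^t_s$ be the resulting family of ambient isotopies.

For $|s| \leq \lambda \leq 1$, the embedding $g(s,\lambda) = H_s^{\lambda-|s|}e_s$ is within $r$ of $h^\lambda$. We have $g(-\lambda,\lambda) = G^\lambda h^0$ and $g(\lambda,\lambda) = \til{G}^\lambda h^0$. Hence
\[ \til{f}^t_\lambda = g(\min(2t-\lambda,\lambda),\lambda), \qquad \lambda \in \Lambda, \]
is a family of isotopies with $D(\til{f}) \leq 2r$. It starts at the tame embeddings $G^\lambda h^0$, and $\til{f}^\lambda_\lambda = \til{G}^\lambda h^0$. Apply Theorem~\ref{approx} to $\til{f}$ and these embeddings, with $\min(r,\eta/2)$ in place of $\e$, to obtain $\til{H}$. Then $R^\lambda_u = \til{H}^{u\lambda}_\lambda$ has the required properties.
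\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $\rho>0$. For $j \geq 1$, let $\delta_j \leq 2^{-j}\rho$ be given by Lemma~\ref{improve} for $2^{-j}\rho$. Let $G_1$ be a $\delta_1$-approximation. Inductively, the lemma joins $G_j$ to a $\delta_{j+1}$-approximation $G_{j+1}$ by a path of ambient isotopies which stays within $2^{-j}\rho$ of $G_j$.

Let $K_u$ run through the $j$-th of these paths as $u$ runs through the interval $[1-2^{1-j},1-2^{-j}]$. As $u \to 1$, $K_u$ converges uniformly to a family $K^t_1$, and $K^t_1h^0 = \lim_j G^t_jh^0 = h^t$. The homotopy $G^t_1$ followed by the homotopy $u \mapsto K^1_u$ is a pseudo-isotopy which takes $h^0$ to $h^1$. This proves (i).

Applying this pseudo-isotopy to $h^0$ gives an isotopy $h'$ from $h^0$ to $h^1$. All of its stages before the last are tame, by Theorem~\ref{invariance}. Each track of $h'$ lies within $2\rho$ of the corresponding track of $h$, so $D(h') \leq D(h)+4\rho$. If $h^1$ is tame as well, Theorem~\ref{main1} applies to $h'$. For $\rho$ small enough this proves (ii).
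\end{proof}

The proof of Lemma~\ref{control} uses the fact that there is only one parameter: the collision sets are thin because their rank is at most $n-3$. With more parameters this step fails, and we do not know the answer to the following question.

\begin{prob}
Let $e: X \to M$ be a tame embedding. Is the map $g \mapsto g \circ e$, from the homeomorphism group of $M$ to the space of tame embeddings of $X$, a Serre fibration?
\end{prob}

\end{document}
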